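\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\B}{\mbox{\tiny B}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Eq}[1]{Eq.\,(\ref{#1})}
\newcommand{\Eqs}[1]{Eqs.\,(\ref{#1})}
\newcommand{\Sec}[1]{Sec.\;\ref{#1}}
\newcommand{\App}[1]{Appendix\;\ref{#1}}
\newcommand{\dg}{\dagger}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{{\cal S}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cT}{{\cal T}}
\newcommand{\sn}{{\sf n}}
\newcommand{\sfq}{{\sf q}}
\newcommand{\sN}{{\sf N}}
\newcommand{\se}{{\sf e}}

\begin{document}

\title{Quantum dissipation in Fermion and Boson grand canonical baths:\\
Hierarchical equations of motion of polynomial size with a guaranteed error}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
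A closed hierarchy of equations of motion is constructed for an arbitrarily
driven system coupled to Fermion and Boson reservoirs. It reproduces the
reduced density operator up to time $t$, within trace-norm error $\eps$, using
$\exp\{O(\sqrt{\ln t\,\ln(t/\eps)})\}$ auxiliary operators. This number is
polynomial in $t$ and grows more slowly than any power of $1/\eps$. The result
covers Ohmic Boson baths and gapless Fermion reservoirs with band edges and van
Hove singularities, at any fixed coupling strength and uniformly down to zero
temperature. For such Fermion reservoirs the previous bounds were
quasipolynomial. A correlated thermal initial state is also treated. Two lower
bounds, valid for every linear hierarchy, are derived. For the Ohmic bath the
exponent above is optimal up to a constant factor over a range of high
accuracies. For a sub-Ohmic Boson bath polynomial size is impossible, although
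it is attained for a Fermion bath with the same correlation function.
\end{abstract}

\maketitle

\section{Introduction}

A quantum system in contact with a macroscopic environment is described by its
reduced density operator, $\rho(t)={\rm tr}_{\B}\rho_{\rm T}(t)$. When the bath
is Gaussian, the Feynman--Vernon influence functional determines $\rho(t)$
exactly \cite{Fey63}. Hierarchical equations of motion (HEOM) trade the memory
in that functional for a set of auxiliary density operators (ADOs)
\cite{Tan89}. Jin {\it et al.} extended the method to grand canonical baths,
using an exponential parametrization of the bath correlation functions
\cite{Jin07}. The anticommuting form needed for electron exchange was given in
Ref.~\onlinecite{Jin08}. These hierarchies are exact only while infinite. The
residue correction and truncation that close the equations in
Ref.~\onlinecite{Jin07} carry no error bound, and truncated hierarchies can be
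unstable \cite{Dun19}. Spectral convergence has recently been proved for a
suitable truncation \cite{Vad26}. Our question is how many ADOs suffice to
reach time $t$ with error $\eps$.

The parametrization step is well understood. The error in $\rho(t)$ is
controlled by the integrated error of the correlation functions
\cite{Mas17,Hua24}, and $O(\ln^2(t/\eps))$ exponentials suffice for piecewise
analytic spectral densities \cite{Tho24,Hua26}. The number of ADOs is, however,
exponential in the number of exponentials. The most general cost bounds known to
us are those of Trowbridge \cite{Tro26}, which also cover correlated thermal
initial states. They are $\exp\{O(\ln^2[(t+\beta)/\eps])\}$ for Fermion baths at
inverse temperature $\beta$, with a cubed logarithm for Boson baths. That work
shows that the squared logarithm in the number of modes is necessary for a
gapless bath at zero temperature. It obtains polynomial cost for undriven
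systems in gapped baths at zero temperature, and for Gaussian-shaped spectral
densities at fixed temperature. For the Ohmic spin-boson model at zero
temperature, Vilkoviskiy and Abanin obtained an auxiliary dimension proportional
to $t^4/\eps^2$ \cite{Vil23}. For gapless Fermion baths at low temperature,
polynomial cost has been suggested by the scaling of temporal entanglement
\cite{Tho22}, but we know of no proof. Some condition on the bath is to be
expected: static properties of impurity models can be computed in polynomial
time, whereas their general dynamics is computationally universal
\cite{Jia26,Aru26}.

This paper constructs a closed hierarchy whose number $D$ of ADOs satisfies
\be\label{main}
 \ln D=O\Big(\sqrt{\ln t\,\ln(t/\eps)}\Big),\qquad t\ge2,\quad 0<\eps<1 .
\ee
Thus $D\le t^{O(1/\delta)}\eps^{-\delta}$ for every $\delta\in(0,1)$. The
constant depends on the bath, but not on the system, its interactions or its
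driving, and it stays bounded as the temperature goes to zero. The number of
modes is not reduced. The saving comes from the choice of which occupations to
keep.

The construction has three ingredients. The first is a dyadic decomposition of
the memory kernel, as in the fast multipole method \cite{Gre87}. Nonexponential
expansions have been used in HEOM before \cite{Rah19}. The second is a bound on
multi-time system correlations that follows from the Pauli principle. It uses
the idea of the input--output relation \cite{Gar85} to sharpen the perturbation
estimates of Refs.~\onlinecite{Mas17,Hua24}. The third is a truncation rule
whose error can be summed without assuming that the truncated equations are
stable. The recursion in this rule is known in probability theory, from the
Derrida--Retaux model and from parking on trees \cite{Der14,Ald23}. To our
knowledge the Pauli bound, this use of the recursion, and the resulting upper
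and lower bounds are new.

Section~\ref{model} specifies the Hamiltonian and the class of baths.
Section~\ref{infl} presents the influence functional and the Pauli bound, and
\Sec{param} the parametrization. The principles of the hierarchy and of its
truncation are developed in \Sec{principle}. The final equations and the main
result appear in \Sec{final}, with comments on correlated initial states and on
lower bounds. Section~\ref{conc} concludes. The longer derivations are collected
in four appendices.

\section{Composite Hamiltonian and bath correlation functions}\label{model}

\subsection{The system--bath coupling}

We take $\hbar=1$. In the interaction picture of the bath Hamiltonian
$h_{\B}=\sum_k\epsilon_kc_k^\dg c_k$,
\be\label{HT}
 H_{\rm T}(t)=H(t)+\sum_a\big[W_af_a^\dg(t)+f_a(t)W_a^\dg\big]
 \equiv H(t)+\sum_{a,\sigma}V_a^\sigma f_a^\sigma(t).
\ee
The system has finite dimension, $H(t)$ is arbitrary, and $\|W_a\|\le1$. Each of
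the finitely many operators $f_a=\sum_kt_{ak}c_k$ belongs to a Fermion or a
Boson reservoir. Each reservoir has its own $\beta\le\infty$ and chemical
potential $\mu$. For Fermion coupling, $W_a$ is odd under Fermion parity and
anticommutes with the bath Fermion operators. The operators $H(t)$ and
$\rho(0)$, and $W_a$ for Boson coupling, are even. Upper and lower signs refer
to Fermions and Bosons, respectively. In \Eq{HT}, $f_a^+=f_a^\dg$, $f_a^-=f_a$,
$V_a^+=W_a$ and $V_a^-=\mp W_a^\dg$. We write $\bar\sigma=-\sigma$.

Until \Sec{comments} the initial state is $\rho(0)\rho_{\B}$, with $\rho_{\B}$
the product of the grand canonical states. The spectral densities are
$J_{ab}(\omega)=\pi\sum_kt_{ak}t_{bk}^*\delta(\omega-\epsilon_k)$. With
$\bar n=[e^{\beta(\omega-\mu)}\pm1]^{-1}$, the fluctuation-dissipation theorem
gives $C^{(\sigma)}_{ab}(t)=\la f_a^\sigma(t)f_b^{\bar\sigma}(0)\ra_{\B}$ as
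\be\label{FDT}
 C^{(+)}_{ab}(t)=\int\!\frac{d\omega}{\pi}\,e^{i\omega t}J_{ba}\,\bar n,\qquad
 C^{(-)}_{ab}(t)=\int\!\frac{d\omega}{\pi}\,e^{-i\omega t}J_{ab}\,(1\mp\bar n).
\ee
For Boson coupling with $W_a=W_a^\dg$ the two values of $\sigma$ may be merged.
The bath operator is then $f_a+f_a^\dg$, with correlation function
$C^{(+)}+C^{(-)}$. A continuous bath is understood as the limit of baths with
finitely many modes.

\subsection{Fermion versus Boson reservoirs: The regularity condition}

For a Fermion index $a$ define
\be
 J_a^\perp(\omega)=\min\{\xi^\dg J(\omega)\xi:\ \xi_a=1\}.
\ee
This is the spectral density of the bath states that couple to $W_a$ alone. It
equals $J_{aa}$ when $J$ is diagonal, and it is never smaller than the lowest
eigenvalue of $J$ in that reservoir. For a Boson index we set $J_a^\perp=0$.

We call the bath {\it regular} if there are constants $A>0$ and
$\theta,\kappa\in(0,1]$ with the following property. For $t\ge0$, each
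$C_{ab}^{(\sigma)}(t)$ is a finite sum of terms $e^{i\sigma\Omega t}g(t)$ with
real $\Omega$. Each term has a positive envelope $m(w)$ on $0<w\le1$, such that
$m(1)\le1$ and $m(w)/w^{2\kappa}$ is nondecreasing. The function $g$ is analytic
on the union of the discs in \Eq{reg1}, and
\begin{subequations}\label{reg}
\begin{align}
 |g(z)|&\le A\,m\Big(\frac1{1+u}\Big)
   &&\text{for }|z-u|\le\theta(1+u),\ u\ge0,\label{reg1}\\
 m(w)&\le w^2+\frac1\pi\int_{\Omega-w}^{\Omega+w}\!J_c^\perp(\omega)\,d\omega
   &&\text{for }c=a,b.\label{reg2}
\end{align}
\end{subequations}
We put $m(w)=m(1)w^2$ for $w>1$. This preserves \Eq{reg2} and the monotonicity.

For Bosons the condition requires memory that decays at least as $t^{-2}$. For
Fermions slower decay is allowed, provided the reservoir has the corresponding
spectral weight near $\Omega$. Appendix~\ref{appA} verifies regularity for the
following reservoirs, which may be combined freely.

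(i) Fermion reservoirs with piecewise analytic $J$ whose singularities are of
power-law or logarithmic type. Examples are the box, the semicircle, pseudogaps
and van Hove singularities. The constants are independent of $\beta$.

(ii) Boson reservoirs with analytic $J=O(\omega)$, at zero temperature or with
$\mu<0$, and the Ohmic spin-boson bath at any temperature. The constants are
uniform for $\beta\ge1$.

In both cases $J$ has bounded support or decays exponentially. The Drude and
Lorentzian tails used in Ref.~\onlinecite{Jin07} are reduced to this case by a
cutoff in \App{appA}.

\section{Influence functional and the Pauli bound}\label{infl}

Let ${\cal P}$ denote conjugation by the Fermion parity operator. For an
operator $O$ set $O^>X=OX$. Set $O^<X=XO$ if $O$ is even and
$O^<X=({\cal P}X)O$ if $O$ is odd. For $x=(a,\sigma,\diamond)$, with
$\diamond\in\{>,<\}$, define
\be
 \cS_{a\sigma>}=-i(V_a^\sigma)^>,\qquad \cS_{a\sigma<}=i(V_a^\sigma)^<,\qquad
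 \cB_x=(f_a^\sigma)^\diamond .
\ee
In the interaction picture of $H(t)+h_{\B}$ one has
$\dot\rho_{\rm T}=\sum_x\cS_x(t)\cB_x(t)\rho_{\rm T}$. Every Fermion $\cS$
anticommutes with every Fermion $\cB$. No $\cS_x(t)$ increases the trace norm
$\|\cdot\|_1$.

Let $\cT$ place later times to the left, with a minus sign for each exchange of
two odd factors. Wick's theorem, applied to the Dyson series, gives the known
superoperator form of the influence functional \cite{Cir22,Hua24},
\be\label{FV}
 \rho(t)=\cT\{\cF(t)\}\rho(0),\qquad
 \cF(t)=\exp\Big[\sum_{x,y}\int_0^t\!dt'\!\int_0^{t'}\!ds\,
 K_{xy}(t'-s)\,\cS_x(t')\cS_y(s)\Big],
\ee
where $K_{xy}(t)=\mp{\rm tr}_{\B}[\cB_x(t)\cB_y(0)\rho_{\B}]$. The series
converges absolutely and is continuous in the $L^1$ norm of the kernel, which
justifies the continuum limit. Up to a sign, $K_{xy}$ equals
$C^{(\sigma)}_{ab}$ for $y=(b,\bar\sigma,>)$ and
$[C^{(\bar\sigma)}_{ab}]^*$ for $y=(b,\bar\sigma,<)$. It vanishes otherwise.
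The whole kernel is therefore a sum of terms
\be\label{terms}
 e^{i\sigma_p\Omega_pt}g_p(t),\qquad p=1,\dots,P,
\ee
each attached to one pair $(x_p,y_p)$ and obeying \Eqs{reg}. The sign indices of
$x_p$ and $y_p$ are $\sigma_p$ and $\bar\sigma_p$.

We shall insert factors $\cS_x[\chi]=\int_0^t\chi(s)\cS_x(s)\,ds$ into \Eq{FV}.
The usual estimate for such a factor is $\int|\chi|$ \cite{Mas17,Hua24}. For
Fermions it is wasteful, because a bath orbital can absorb only one particle.
Call an interval $[k2^l,(k+1)2^l)$ with integers $k,l$ {\it dyadic}, and let
$1_I$ be the indicator function of $I$. Define
\be\label{norm}
 \|\chi\|_x=\inf\Big\{\int|\chi_0|\,ds+2\sum_i\|b_i\|\ :\
 \chi(s)=\chi_0(s)+\sum_i1_{I_i}(s)\,\{b_i,f_a^\sigma(s)\}\Big\}.
\ee
The sums are finite and the $I_i$ are dyadic. Each $b_i$ is linear in the bath
Fermion operators and anticommutes with all Fermion $f_{a'}^{\sigma'}(s)$ other
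than $f_a^\sigma(s)$. For a Boson index only $\chi_0$ is allowed. Clearly
$\|\cdot\|_x$ obeys the triangle inequality and is at most the $L^1$ norm.

Two estimates are derived in \App{appB}. The first is the {\it insertion bound},
valid for any product of even total parity:
\be\label{insert}
 \big\|\cT\{\cS_{x_1}[\chi_1]\cdots\cS_{x_n}[\chi_n]\,\cF(t)\}\rho(0)\big\|_1
 \le\prod_{i=1}^n\|\chi_i\|_{x_i}.
\ee
The product may also contain any number of system factors $O^\diamond$ at fixed
times, with $\|O\|\le1$. The second is the {\it Pauli bound}. Let
$\eta=2^\kappa-1$, and let $\Omega$ and $m$ satisfy \Eq{reg2} for the index $a$
in $x$. For a dyadic interval $I$ of length $\tau$ and a Lipschitz function
$\chi$,
\be\label{pauli}
 \big\|1_I\,e^{i\sigma\Omega s}\chi\big\|_x\le
 \frac{6}{\eta\sqrt{m(\eta/\tau)}}\Big(\sup_I|\chi|+\tau\sup_I|\chi'|\Big).
\ee
At the Fermi level of a metal $m(w)\propto w$, so the prefactor grows as
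$\sqrt\tau$ rather than $\tau$. Two such factors exactly offset the $1/\tau$
decay of the memory.

\section{Non-Markovian bath via dyadic parametrization}\label{param}

Fix a power of two $r\ge\max(8/\theta,1/\eta)$ and an integer $L\ge0$. A
{\it cell} $v$ of level $\ell=0,\dots,L$ is a dyadic interval
$I_v=[s_v,s_v+\tau_\ell)$ with $\tau_\ell=2^\ell/r$ and $s_v\ge0$. The two halves
of a cell of positive level are its children. The cells thus form binary trees,
whose {\it roots} are the cells of level $L$.

Put $t_v=s_v$ for $\ell=0$ and $t_v=s_v+r\tau_\ell$ for $\ell\ge1$. The
{\it window} of $v$ is $I_v'=[t_v,t_{\hat v})$, where $\hat v$ is the parent of
$v$. For a root, $\hat v$ is the dyadic interval of twice the length that
contains it. The window is a union of level-$\ell$ cells inside
$[s_v,s_v+2r\tau_\ell)$. For $\ell\ge1$ it lies entirely after $I_v$.

For a fixed time $s$, the windows of the $L+1$ cells containing $s$ are
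consecutive and cover $[s,s+2^L]$. Each pair $s<t$ with $t-s\le2^L$ therefore
has $s\in I_v$ and $t\in I_v'$ for exactly one $v$. On that set of pairs we
expand $g_p(t-s)$ in powers of $s-s_v$. The term (\ref{terms}) becomes
$\sum_{j\ge0}\phi_\lambda(t)\psi_\lambda(s)$, with labels $\lambda=(v,p,j)$ and
\begin{subequations}\label{modes}
\begin{align}
 \psi_\lambda(s)&=1_{I_v}(s)\,e^{-i\sigma_p\Omega_ps}
   \Big(\frac{s-s_v}{\tau_\ell}\Big)^j,\\
 \phi_\lambda(t)&=1_{I_v'}(t)\,e^{i\sigma_p\Omega_pt}\,
   \frac{(-\tau_\ell)^j}{j!}\,g_p^{(j)}(t-s_v).
\end{align}
\end{subequations}
The {\it weight} of the label is $|\lambda|=j+1$. The part of the kernel outside
all windows is the {\it residue}. Its integrated modulus up to time $t$ is at
most
\be
 \delta_L(t)=t\sum_{x,y}\int_{2^L}^{\max(t,2^L)}\!|K_{xy}(u)|\,du ,
\ee
which vanishes for $t\le2^L$.

In the window, $u=t-s_v$ satisfies $1+u\ge r\tau_\ell=2^\ell$. The disc in
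\Eq{reg1} thus has radius at least $8\tau_\ell$, and Cauchy's estimate gives
\be\label{phibound}
 |\phi_\lambda|\le A\,m(2^{-\ell})\,8^{-j}.
\ee
After the phase is removed, $\tau_\ell|\dot\phi_\lambda|$ obeys the same bound
multiplied by $(j+1)/8$. Apply \Eq{pauli} to $\psi_\lambda$, and to
$\phi_\lambda$ on each of the at most $2r$ cells of the window. Since
$m(2^{-\ell})\le m(\eta/\tau_\ell)$, the envelope cancels:
\be\label{label}
 \|\phi_\lambda\|_{x_p}\|\psi_\lambda\|_{y_p}\le
 9rA\eta^{-2}(j+1)(j+9)\,8^{-j}.
\ee
This bound is the same at every level. For $\ell=0$ it also holds with $L^1$
norms on the left, by \Eq{phibound}.

\section{Approach to a closed hierarchy: Principles}\label{principle}

\subsection{Hierarchy construction}

Following the method of Ref.~\onlinecite{Jin07}, introduce the influence
generating functionals $Z_\lambda$ and the corresponding parts $\Theta_\lambda$
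of the exponent in \Eq{FV},
\be
 Z_\lambda(t)=\int_0^t\!ds\,\psi_\lambda(s)\cS_{y_p}(s),\qquad
 \Theta_\lambda(t)=\int_0^t\!dt'\,\phi_\lambda(t')\cS_{x_p}(t')Z_\lambda(t').
\ee
Attach a counting variable $z_v$ to each cell, and define $\rho_{\sn,\sN}$ by
\be\label{gen}
 \cT\Big\{\prod_\lambda\big(z_v^{|\lambda|}Z_\lambda\big)^{n_\lambda}
 \exp\Big[\sum_\lambda z_v^{|\lambda|}\Theta_\lambda\Big]\Big\}\rho(0)
 =\sum_{\sN}\rho_{\sn,\sN}(t)\prod_vz_v^{N_v}.
\ee
The product is taken in a fixed order of the labels. Here
$\sn=\{n_\lambda\}$ is the usual ADO index. For a Fermion label,
$n_\lambda\ge2$ gives zero. The new index $\sN=\{N_v\}$ records the {\it load}
of each cell, that is, the total weight of the contractions assigned to it.
Finitely many cells begin before $t$, and by \Eq{phibound} the series converges
absolutely for $|z_v|\le4$.

The time derivative of \Eq{gen} is
\be\label{eom0}
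 \dot\rho_{\sn,\sN}=\sum_\lambda\varsigma_\lambda
 \big[\phi_\lambda\cS_{x_p}\rho_{\sn+\se_\lambda,\sN}
 +n_\lambda\psi_\lambda\cS_{y_p}\rho_{\sn-\se_\lambda,\sN-|\lambda|\se_v}\big].
\ee
The $\se$ are unit vectors, and an ADO with a negative index is zero. For a
Boson label $\varsigma_\lambda=1$. For a Fermion label
$\varsigma_\lambda=(-1)^k$, where $k$ counts the occupied Fermion labels that
precede $\lambda$.

\subsection{Residue and hierarchy truncation}\label{trunc}

Let $\Phi(z)$ denote \Eq{gen} for $\sn=0$. Take a set $S$ of cells, with
$|z_v|\le4$ for $v\in S$ and $z_v=1$ otherwise. The exponent in $\Phi(z)$ equals
that of $\cF$, minus the residue, plus
$\sum_{v\in S}\sum_{p,j}(z_v^{j+1}-1)\Theta_\lambda$. Expand in these two
differences and apply \Eq{insert}. For $\ell\ge1$ we use
$\Theta_\lambda=\cS_{x_p}[\phi_\lambda]\cS_{y_p}[\psi_\lambda]$. The residue and
the level-0 terms are integrals of fixed-time factors. With \Eq{label},
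$|z_v^{j+1}-1|\le5\cdot4^j$ and $\sum_j(j+1)(j+9)2^{-j}=44$, we obtain
\be\label{Phi}
 \|\Phi(z)\|_1\le e^{\delta_L+B|S|},\qquad
 \|\Phi(1)-\rho(t)\|_1\le e^{\delta_L}-1,\qquad B\equiv2000\,PrA/\eta^2 .
\ee
Cauchy's estimate in the variables of $S$ now gives, for fixed loads on $S$,
\be\label{marg}
 \Big\|\sum_{\{N_v:\,v\notin S\}}\rho_{0,\sN}\Big\|_1
 \le e^{\delta_L}\prod_{v\in S}e^{B}4^{-N_v}.
\ee

The sum over the other cells stands inside the norm, and it may contain large
cancellations. A truncation rule must leave these intact. We use the following
rule. Give each cell the capacity $N_0=5+\lceil B/\ln2\rceil$, and pass any
excess to its parent. The {\it overflow} of $v$ is
\be\label{park}
 X_v=\max(N_v+X_{v'}+X_{v''}-N_0,\,0),
\ee
where $v'$ and $v''$ are its children (absent at level 0). For an integer
$E\ge0$, call $\sN$ {\it admissible} if $X_v\le E$ at every root. The truncated
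density operator is
\be\label{rhotilde}
 \tilde\rho(t)=\sum_{\sN\ {\rm admissible}}\rho_{0,\sN}(t).
\ee

To estimate its error, consider one tree. A {\it cluster} $U$ is a set of its
cells that contains the parent of each member other than the root. Its
{\it tips} are the members with no child in $U$. Summing \Eq{park} over a
cluster shows that
\be\label{clustersum}
 \sum_{v\in U}(N_v-N_0)\le X_{\rm root}.
\ee
Let $h_U(\sN)=1$ if $X_{\rm root}>E$ after all loads outside $U$ are set to
zero, and let $h_U=0$ otherwise. Define
\be
 \Delta_U=\sum_{Y\subseteq{\rm tips}(U)}(-1)^{|Y|}\,h_{U\setminus Y}.
\ee
This function depends only on the loads in $U$, and $|\Delta_U|\le2^{|U|}$. It
has two further properties.

(a) {\it The sum $\sum_U\Delta_U$ is the indicator of $X_{\rm root}>E$.} The
coefficient of $h_{U'}$ in this sum is $\sum_Y(-1)^{|Y|}$, where $Y$ runs over
all sets of cells outside $U'$ whose parents lie in $U'$. It vanishes unless
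$U'$ is the whole tree. The empty cluster does not contribute, since
$h_\emptyset=0$.

(b) {\it If $\Delta_U\ne0$, then $\sum_{v\in U}N_v>E+N_0|U|$.} Set the loads
outside $U$ to zero. Overflows are nondecreasing in the loads, so
$\Delta_U\ne0$ requires $h_U=1$. Suppose $X_v=0$ for some $v\in U$, and choose a
tip at or below $v$. The overflow $X_v$ stays zero when any tips are removed.
Hence $h_{U\setminus Y}$ does not depend on whether the chosen tip is in $Y$,
and the terms of $\Delta_U$ cancel in pairs. It follows that $X_v>0$ throughout
$U$. Then \Eq{clustersum} is an equality, which proves the claim.

By (a), the indicator of admissibility is
$\prod_{\rm roots}(1-\sum_{U\ne\emptyset}\Delta_U)$. Insert it in \Eq{rhotilde}
and multiply out. The term 1 gives $\Phi(1)$. Every other term selects clusters
in some of the trees and depends only on the loads in their union $S$. We may
therefore sum over the other loads first and use \Eq{marg}. The number of
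clusters of $k$ cells in one tree is at most the Catalan number, which is below
$4^k$. By (b), each selected tree contributes a factor of at most
\be
 \sum_{k\ge1}4^k2^ke^{Bk}\!\!\sum_{N_1+\dots+N_k>E+N_0k}\!\!4^{-N_1-\dots-N_k}
 \le2^{-E}\sum_{k\ge1}\big(16\,e^B2^{-N_0}\big)^k\le2^{-E}.
\ee
In the first step one factor $2^{-N_1-\dots-N_k}$ was bounded by $2^{-E-N_0k}$,
and the other was summed freely to give $2^k$. The number of roots that begin
before $t$ is $R=\lceil rt/2^L\rceil$. Thus
$\|\tilde\rho-\Phi(1)\|_1\le e^{\delta_L}[(1+2^{-E})^R-1]$. Together with
\Eq{Phi}, this gives
\be\label{error}
 \|\tilde\rho(t)-\rho(t)\|_1\le
 \exp\big[\delta_L(t)+\lceil rt/2^L\rceil\,2^{-E}\big]-1 .
\ee

\section{Equations of motion for general regular baths}\label{final}

\subsection{Counters}

The index $\sN$ stores the whole history of loads. Only $L+1$ numbers are needed
to enforce admissibility. Let $v_\ell$ be the cell of level $\ell$ that contains
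the present time. Define the {\it counter} $q_\ell$ as the load of $v_\ell$,
plus the overflow of its first child if that child has ended. Future cells carry
no load, so the overflow of $v_\ell$ is
\be
 X_\ell(\sfq)=\max\big(q_\ell+X_{\ell-1}(\sfq)-N_0,\,0\big),\qquad X_{-1}=0 .
\ee
The current root passes the admissibility test exactly when $X_L(\sfq)\le E$.

Let $\rho_{\sn,\sfq}$ be the sum of $\rho_{\sn,\sN}$ over all admissible $\sN$
with counters $\sfq$. In \Eq{eom0}, $\psi_\lambda(t)\ne0$ requires $v=v_\ell$.
Lowering that load by $|\lambda|$ lowers $q_\ell$ by $|\lambda|$ and preserves
admissibility. Conversely, raising it preserves admissibility exactly when the
new counters satisfy $X_L\le E$. The sum of \Eq{eom0} over $\sN$ therefore
closes on the $\rho_{\sn,\sfq}$, with no further approximation.

\subsection{Hierarchical equations of motion}

Return to the Schr\"odinger picture of the system, and let
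${\cal L}=[H(t),\cdot\,]$. For $X_L(\sfq)\le E$ the final equations are
\be\label{heom}
 \dot\rho_{\sn,\sfq}=-i{\cal L}\rho_{\sn,\sfq}+\sum_\lambda\varsigma_\lambda
 \big[\phi_\lambda(t)\,\cS_{x_p}\rho_{\sn+\se_\lambda,\sfq}
 +n_\lambda\psi_\lambda(t)\,\cS_{y_p}
 \rho_{\sn-\se_\lambda,\sfq-|\lambda|\se_\ell}\big].
\ee
Initially $\rho_{0,0}=\rho(0)$ and all other ADOs vanish. The output is
$\tilde\rho=\sum_{\sfq}\rho_{0,\sfq}$.

At each multiple of $\tau_0$, the current cells of levels $0,\dots,k$ end, for
some $k$. The counters are then relabeled by
\be\label{carry}
 \sfq\to(0,\dots,0,\ q_{k+1}+X_k(\sfq),\ q_{k+2},\dots,q_L),
\ee
or by $\sfq\to0$ if $k=L$. ADOs that acquire the same index are added. ADOs
containing a label whose window has ended are discarded. This is exact, since
$\phi_\lambda$ vanishes from then on and they cannot feed back to $\sn=0$.

It remains to count the ADOs that can be nonzero. Let $\Lambda=E+N_0(L+1)$. An
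occupied label belongs to a cell with $s_v\le t<s_v+2r\tau_\ell$. There are at
most $2r$ such cells per level, and the parent of such a cell is again one. They
therefore form at most $2r$ clusters. By \Eq{gen},
$\sum_{p,j}|\lambda|n_\lambda\le N_v$ for each cell. Equation~(\ref{clustersum})
and the condition $X_L(\sfq)\le E$ now give
\be\label{budget}
 \sum_\lambda|\lambda|\,n_\lambda\le2r\Lambda,\qquad\sum_\ell q_\ell\le\Lambda .
\ee
Regard each counter as one more label of weight one. The total weight is then at
most $3r\Lambda$, and at most $3rP(L+1)$ labels have any given weight. As in the
usual bound on partitions, for every $y>0$,
\be
 \ln D\le3r\Lambda y-3rP(L+1)\sum_{k\ge1}\ln(1-e^{-ky})
 \le3r\Lambda y+\frac{\pi^2rP(L+1)}{2y}.
\ee
Minimizing over $y$ completes the proof of the following statement.

{\bf Main result.} {\it For a regular bath, any system Hamiltonian $H(t)$ and
any integers $L,E\ge0$, the closed hierarchy (\ref{heom})--(\ref{carry}) obeys
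the error bound (\ref{error}) at all times. The number of its ADOs never exceeds
$D$, where}
\be\label{size}
 \ln D\le8r\sqrt{P(L+1)\,[E+N_0(L+1)]}.
\ee
{\it The constants $r$ and $N_0$ depend only on $A$, $\theta$, $\kappa$ and
$P$.}

The choice $L=\lceil\log_2t\rceil$, $E=\lceil\log_2(2r/\eps)\rceil$ keeps the
error below $\eps$ on all of $[0,t]$ and gives \Eq{main}.

If the correlation functions also decay exponentially, at a fixed rate, one may
take $2^L=O(\ln(t/\eps))$ and $E=O(\ln(t/\eps))$. Then $D=(t/\eps)^{o(1)}$. For
Drude or Lorentzian tails the cutoff of \App{appA} leads to
$L=O(\ln(t/\eps))$, and so $D=(t/\eps)^{O(1)}$, including at zero temperature.

\subsection{Comments}\label{comments}

\subsubsection{Correlation functions and correlated initial states}

Equation~(\ref{insert}) allows extra system operators at fixed times. The same
error bound therefore holds for time-ordered multi-time correlation functions of
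operators of norm at most one, including Green's functions. In the hierarchy,
$O^\diamond$ is applied to every ADO at the given time. An odd $O$ carries a
minus sign for each occupied Fermion label.

The factorized initial state can also be removed. Consider Fermion reservoirs of
class (i) with common $\beta<\infty$ and $\mu$, and start from the Gibbs state of
the coupled system and bath. Appendix~\ref{appC} shows that the same hierarchy,
begun in imaginary time, reaches error $\eps$ with
\be\label{corr}
 \ln D=O\Big(\sqrt{\ln(t+\beta)\,\ln[(t+\beta)/\eps]}\Big).
\ee
For these reservoirs this replaces the squared logarithm of
Ref.~\onlinecite{Tro26}.

\subsubsection{Cost of integration}

Suppose that the system dimension is fixed and that $H(t)$ is bounded and
constant on each level-0 cell. Suppose also that $g_p^{(j)}$ can be evaluated in
time polynomial in $j$ and in the number of digits. On each level-0 cell, the
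generator in \Eq{heom} has ${\rm poly}(\Lambda)$ entries per row and column.
They are analytic and bounded by ${\rm poly}(\Lambda)$ within a complex distance
$\tau_0/\Lambda$ of the cell. Numerical errors are amplified by at most
$\exp[t\,{\rm poly}(\Lambda)]$. Taylor steps of length $1/{\rm poly}(\Lambda)$,
with order and word length $t\,{\rm poly}(\Lambda)$, therefore suffice. The
running time is $D\,{\rm poly}(t,\ln\eps^{-1})$, which again has the form
(\ref{main}).

\subsubsection{Lower bounds}

Call a scheme {\it linear of size $D$} if it has two properties. At time $t/2$
it stores $D$ system operators, determined by the initial state and the earlier
driving. Its output at time $t$ is a linear function of these operators, with
coefficients determined by the later driving. Equation~(\ref{heom}) is of this
kind. So is any HEOM, pseudomode or process-tensor representation whose
truncation is fixed independently of the driving.

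Consider a spin-$\frac12$ with $W=\sigma_z/2$ in a Boson bath at zero
temperature, with
\be\label{ohm}
 J(\omega)=\frac{\pi\,\omega^\alpha e^{-\omega}}{\Gamma(1+\alpha)},\qquad
 C(t)=(1+it)^{-1-\alpha}.
\ee
Suppose that a linear scheme has error at most $\eps$ for every driving.
Appendix~\ref{appD} proves that, for large $t$ and some $c=c(\alpha)>0$,
\begin{subequations}\label{lower}
\begin{align}
 \ln D&\ge c\sqrt{\ln t\,\ln(t/\eps)}
  &&\text{if }\alpha=1\text{ and }\ln t\le\ln(1/\eps)\le c\ln^3t,\label{low1}\\
 \ln D&\ge c\ln^2t
  &&\text{if }0<\alpha<1\text{ and }\eps\le1/10.\label{low2}
\end{align}
\end{subequations}
The first bound matches \Eq{main}. The second shows that, for Bosons, the decay
$t^{-2}$ in \Eqs{reg} cannot be replaced by any slower power. An empty Fermion
band with the density (\ref{ohm}) has the same $C(t)$, yet it is regular for
every $\alpha>0$.

\section{Concluding remarks}\label{conc}

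We have closed the HEOM for grand canonical baths with an error bound known in
advance and with polynomially many ADOs. The result includes biased, driven and
strongly interacting systems coupled to metallic leads at zero temperature. It
also shows that the correlation function alone does not fix the required size.
Fermion and Boson baths with the same slowly decaying memory can need polynomial
and superpolynomial size, respectively.

The result has several limits. The constants have not been optimized, and the
power of $t$ implied by \Eq{size} is very large. For the zero-temperature Ohmic
spin-boson model, the gain over Ref.~\onlinecite{Vil23} lies in the dependence
on $\eps$ and not in that power. No numerical test has been made, and
$\tilde\rho$ need not be exactly positive. Equation~(\ref{reg2}) asks for a
lower bound on $J$ near strong singularities, which the quasipolynomial bounds
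of Refs.~\onlinecite{Hua26,Tro26} do not need. Finally, optimality has been
shown only for the Ohmic bath in the range stated in \Eq{low1}. The smallest
possible size for a metallic reservoir at fixed $\eps$ remains open.

\appendix

\section{Regularity of the bath correlation functions: Derivation}\label{appA}

In the appendices $c,c',c_1,\dots$ are positive constants independent of $t$,
$\eps$ and the system. The values of $c$ and $c'$ may change from line to line.

{\it Fermion reservoirs.} Class (i) is defined as follows. Finitely many points,
among them $\mu$, cut the real axis into pieces. On each piece $J$ extends
analytically to a region in which $|{\rm Im}\,\omega|$ is less than a fixed
multiple of the distance from ${\rm Re}\,\omega$ to the cut points. On an
unbounded piece it decays exponentially in that region. Near each end $\Omega$
of a piece, $\|J(\omega)\|\le c\,\nu(|\omega-\Omega|)$ in that region, where
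\be
 \nu(y)=y\qquad\text{or}\qquad
 \nu(y)=y^\alpha\ln^k(2+1/y),\quad|\alpha|<1,\ k\ge0 .
\ee
In the second case we also require $J(\omega)\ge c'\nu(|\omega-\Omega|)$, as a
matrix on that reservoir, for real $\omega$ in the piece and near $\Omega$. A
point at which $J$ is finite and positive definite corresponds to $\alpha=k=0$.

In \Eq{FDT}, deform each piece into the half plane $\sigma\,{\rm Im}\,\omega>0$.
A bounded piece becomes the two equal sides of a triangle with small base angle
$\varphi\le\pi/4$. An unbounded piece becomes a ray at angle $\varphi$. Each of
these {\it legs} starts at a cut point $\Omega$ and is parametrized by
$y=|\omega-\Omega|$.

Since $\mu$ is a cut point, $\zeta=\beta(\omega-\mu)$ satisfies
$|{\rm Im}\,\zeta|\le|{\rm Re}\,\zeta|$ throughout the deformation. If
$|{\rm Re}\,\zeta|\le\pi/2$, then ${\rm Re}\,e^\zeta\ge0$ and $|1+e^\zeta|\ge1$.
Otherwise $|1+e^\zeta|\ge1-e^{-\pi/2}$. No Matsubara pole is crossed, and
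$|\bar n|,|1-\bar n|\le2$ for all $\beta$. At $\beta=\infty$, $\bar n$ is
constant on each piece.

Each leg thus gives a term $e^{i\sigma\Omega t}g(t)$, with
\be\label{leg}
 g(z)=\int\!dy\,F(y)\,e^{i\sigma(\omega-\Omega)z},\qquad
 |F(y)|\le c\,\nu(y)e^{-c'y}.
\ee
Choose $\theta\le\frac12\min(c',\sin\varphi)$ and put $w=1/(1+u)$. For
$|z-u|\le\theta(1+u)$,
\be\label{legbound}
 |g(z)|\le c\int_0^\infty\!\nu(y)e^{-\theta y/w}dy\le c\,w\,\nu(w),
\ee
where we used $\nu(wy)\le c\,\nu(w)\nu(y)$. Take $m(w)=\gamma\int_0^w\nu$. The
ratio $w\nu(w)/\int_0^w\nu$ is continuous and positive on $(0,1]$ and has a
positive limit at 0. Its upper bound gives \Eq{reg1}. Its lower bound shows that
$m/w^{2\kappa}$ is nondecreasing for small $\kappa$. For small $\gamma$ we have
$m(1)\le1$ and \Eq{reg2}. The latter follows from the term $w^2$ if $\nu=y$, and
from the lower bound on $J$ otherwise.

{\it Boson reservoirs.} Let $J$ be supported on $\omega>0$. In a sector around
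that half axis, let it be analytic and bounded by $c|\omega|e^{-c'|\omega|}$. If
$\beta=\infty$ or $\mu<0$, then $\bar n$ is bounded in the sector.
Equation~(\ref{leg}) applies with $\nu=y$.

For the Ohmic spin-boson bath at finite temperature, $\mu=0$, $W=W^\dg$, and
$J(\omega)/\omega$ is analytic at 0. Both $J\bar n$ and $J(1+\bar n)$ tend to
$F_0=J'(0)/\beta$ as $\omega\to0$. Subtract $F_0e^{-\omega}$ from each. Since
$\zeta/(e^\zeta-1)=1+O(|\zeta|)$ in the sector, the remainders obey \Eq{leg}
with $\nu=y$, uniformly for $\beta\ge1$. The subtracted parts contribute
$2F_0/[\pi(1+t^2)]$ to $C^{(+)}+C^{(-)}$. This term satisfies \Eqs{reg} with
$m=w^2$ and $\theta\le1/4$.

{\it Drude and Lorentzian tails.} Suppose that $J$ decays only as
$O(1/|\omega|)$ in the unbounded regions. Multiply it there by the continuation
of $e^{-|\omega-\Omega|/\omega_c}$, with $\omega_c\ge1$. The integrands of
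\Eq{FDT} change by $O(\omega_c^{-1/2})$ in $L^2$ norm. By the Plancherel and
Schwarz relations, the change of the kernel has integrated modulus
$O(t^{3/2}\omega_c^{-1/2})$. Equation~(\ref{insert}), applied to the cutoff
bath, shows that $\omega_c=O(t^3/\eps^2)$ keeps the change of $\rho$ below
$\eps/2$.

For $y>1$ we now have $|F|\le c\,y\,e^{-y/2\omega_c}$. The estimate
(\ref{legbound}) becomes $|g(z)|\le A\,m(w)$ for $|z-u|\le\theta/w$, where
$w=1/(u+\omega_c^{-1})$ and $m(w)=m(1)w^2$ for $w>1$. In the time unit
$1/\omega_c$ the bath is therefore regular, with envelope
$m(\omega_cw)/\omega_c^2$ and constants independent of $\omega_c$. The main
result applies with $t$ replaced by $\omega_ct$.

\section{Insertion and Pauli bounds: Derivation}\label{appB}

{\it The insertion bound}, \Eq{insert}. By the Wick expansion that gives
\Eq{FV}, the operator to be estimated is the bath trace of
\be
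 \cT\Big\{\cS_{x_1}[\chi_1]\cdots\cS_{x_n}[\chi_n]
 \exp\int_0^t\!ds\sum_y\cS_y(s)\cB_y(s)\Big\}\rho(0)\rho_{\B}.
\ee
The bath trace does not increase the trace norm. Insert a decomposition
(\ref{norm}) for each $\chi_i$. By multilinearity it suffices to treat two kinds
of factor. These are factors at fixed times, and {\it packets}
$\cS_x[1_I\{b,f_a^\sigma\}]$ on dyadic intervals $I$. We must show that the
ordered product has norm at most $\prod2\|b\|$, taken over the packets.

Let $\cG$ be an ordered product over $I\cap[0,t]$ that contains the exponential
and any system factors. The superoperator $b^\diamond$ anticommutes with odd
system superoperators and commutes with even ones. It does the same with every
$\cB_y(s)$ for $y\ne x$. Its anticommutator with $\cB_x(s)$ is the number
$\{b,f_a^\sigma(s)\}$, with a minus sign if $\diamond$ is $<$. Move $b^\diamond$
through the Dyson series of $\cG$. Each vertex $\cS_x\cB_x$ in turn is replaced
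by that number times $-\cS_x$. The sign collected from the later odd factors is
the one that $\cT$ assigns. Up to an overall sign, therefore,
\be\label{comm}
 \cT\big\{\cS_x[1_I\{b,f_a^\sigma\}]\,\cG\big\}
 =b^\diamond\cG-(-1)^{|\cG|}\cG\,b^\diamond ,
\ee
where $|\cG|$ is the parity of $\cG$. Fermion operators are bounded, so adding a
packet on $I$ multiplies the norm of $\cG$ by at most $2\|b\|$.

Now let $\cG_I$ contain all fixed-time factors in $I$ and all packets whose
intervals lie in $I$. If there are no packets, $\cG_I$ is a product of unitary
evolutions and contractions, and its norm is at most one. Otherwise, each packet
interval either equals $I$ or lies in one half of $I$, because the intervals are
dyadic. Up to a sign, $\cG_I$ is then the product of the two $\cG$'s of the
halves, followed by one use of \Eq{comm} for each packet on $I$ itself.
Induction from the shortest packet interval upward proves the claim.

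{\it The Pauli bound}, \Eq{pauli}. Let $M(\tau)$ be the supremum of
$\|1_Ie^{i\sigma\Omega s}\|_x$ over dyadic $I$ of length $\tau$. Clearly
$M(\tau)\le\tau$. Approximate $\chi$ by its midpoint values on the $2^k$ equal
parts of $I$. Passing from $k-1$ to $k$ changes each of the $2^k$ values by at
most $2^{-k-1}\tau\sup|\chi'|$, and the approximations converge in $L^1$. With
$s_0$ the midpoint of $I$, it follows that
\be\label{haar}
 \|1_Ie^{i\sigma\Omega s}\chi\|_x\le|\chi(s_0)|\,M(\tau)
 +\frac\tau2\sup_I|\chi'|\sum_{k\ge1}M(2^{-k}\tau).
\ee

We show by induction on $\tau$ that
\be\label{Mtau}
 M(\tau)\le6/\sqrt{m(w)},\qquad w=\eta/\tau .
\ee
If $w^2\ge m(w)/2$, this follows from $M(\tau)\le\tau\le1/w$. That case covers
all Boson indices. It also covers all $\tau\le\eta$, which starts the induction.

Otherwise \Eq{reg2} gives
$m_0\equiv\pi^{-1}\int_{\Omega-w}^{\Omega+w}J_a^\perp\,d\omega\ge m(w)/2$. At each
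bath energy, let $t^\perp_{ak}$ be the component of the coupling vector $t_{ak}$
orthogonal to those of all other indices. Its spectral density is $J_a^\perp$.
For $\sigma=-$ take
\be
 b=\frac1{m_0}\sum_{|\epsilon_k-\Omega|\le w}
 (t_{ak}^\perp)^*\,e^{i(\epsilon_k-\Omega)s_0}\,c_k^\dg ,
\ee
and for $\sigma=+$ take its adjoint. This operator is allowed in \Eq{norm}, and
$\|b\|=m_0^{-1/2}$. Moreover
$\{b,f_a^\sigma(s)\}=e^{i\sigma\Omega s}\chi_b(s)$, where
\be
 \chi_b(s)=\frac1{\pi m_0}\int_{\Omega-w}^{\Omega+w}\!d\omega\,
 J_a^\perp(\omega)\,e^{i\sigma(\omega-\Omega)(s-s_0)} .
\ee
Thus $\chi_b(s_0)=1$ and $\tau|\chi_b'|\le\eta$. Write $1=\chi_b+(1-\chi_b)$ and
apply \Eq{haar} to the second part. The induction hypothesis and
$m(2^kw)\ge2^{2\kappa k}m(w)$ give
\be
 M(\tau)\le\frac{2\sqrt2}{\sqrt{m(w)}}
 +\frac\eta2\sum_{k\ge1}\frac{6\cdot2^{-\kappa k}}{\sqrt{m(w)}}
 =\frac{2\sqrt2+3}{\sqrt{m(w)}},
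\ee
since $\sum_{k\ge1}2^{-\kappa k}=1/\eta$. This proves \Eq{Mtau}. Substituting it
in \Eq{haar} yields \Eq{pauli}.

\section{Correlated initial state: Derivation}\label{appC}

Imaginary-time hierarchies for correlated states go back to Tanimura
\cite{Tan14}. The use of H\"older's inequality below follows
Ref.~\onlinecite{Tro26}.

{\it The extended evolution.} Measure energies from $\mu$, and let $H_0$ be the
total Hamiltonian, including $h_{\B}$, before the driving starts. Write
$e^{-\beta H_0}=e^{-\beta H_0/2}\,1\,e^{-\beta H_0/2}$, and regard this as an
evolution over $-\beta/2\le t\le0$. After division by
${\rm tr}_{\B}e^{-\beta h_{\B}}$, it starts from $1\cdot\rho_{\B}$ in the bath
interaction picture. For $t<0$, the term $-i{\cal L}\rho$ becomes
$-H\rho-\rho H$, and $\cS_x$ becomes $-(V_a^\sigma)^\diamond$. The bath operator
is evaluated at time $-it$ on the side $>$ and at $it$ on the side $<$.
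Equation~(\ref{FV}) holds with the kernel taken at these complex times. For
$t\ge0$ it gives ${\cal Z}\rho(t)$, where
${\cal Z}={\rm Tr}\,e^{-\beta H_0}/{\rm tr}_{\B}e^{-\beta h_{\B}}$. We extend
the cells to negative times and cut all integrals off at $-\beta/2$. No cell
straddles $t=0$.

{\it The two bounds.} Equation~(\ref{comm}) is algebraic and still holds. Expand
all the nested commutators. In the Schr\"odinger picture each resulting term is
a product of bounded operators and factors $e^{-\beta_iH_0}$, with
$\beta_i\ge0$ and $\sum_i\beta_i=\beta$. By H\"older's inequality for Schatten
norms, its trace norm is at most ${\rm Tr}\,e^{-\beta H_0}$ times the product of
the operator norms. Hence \Eq{insert} holds with an extra factor ${\cal Z}$. For
an interval at negative times, $\|b\|$ now means the largest norm of the
Schr\"odinger form of $b$ on that interval.

On such an interval we need \Eq{pauli} only for $\Omega=0$. Repeat \App{appB}
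with $w=\eta/2\tau$ and real exponentials in place of the phases. The bounds on
$\|b\|$ and on $|\chi_b'|/w$ increase by at most $e^{1/4}$. Thus
$\tau|\chi_b'|\le\eta$ still holds, and $2\sqrt2\,e^{1/4}<4$. The induction gives
\Eq{pauli} with 8 in place of 6 and $m(\eta/2\tau)$ in place of $m(\eta/\tau)$.
We take $r\ge2/\eta$.

{\it The parametrization.} Pairs with $s\ge0$ are treated as before. Let $s<0$,
and count $t<0$ and $t\ge0$ as separate terms. On each piece of the frequency
axis, $\bar n$ and $1-\bar n$ equal $(1+e^{-\beta|\omega|})^{-1}$ times either 1
or $e^{-\beta|\omega|}$. A leg of \App{appA} therefore contributes
\be
 \int\!dy\,F(y)\,e^{i\sigma\omega\xi-\tilde\omega d},\qquad\xi=\max(t,0),
\ee
with $F$ bounded as in \Eq{leg}. Here $\tilde\omega$ is the continuation of
$|\omega|$, and ${\rm Re}\,\tilde\omega\ge c(y+|\Omega|)$ on the leg. For
$t\ge0$, $d$ is $|s|$ or $\beta-|s|$. For $t<0$, $d$ is $|s|-|t|$ or $|s|+|t|$,
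or $\beta$ minus one of these. Since $|s|\le\beta/2$, in every case
$\xi+d\ge t-s$.

Within a cell, $d=d_0(t)+|s-s_*|$, where $s_*$ is the end of
$I_v\cap[-\beta/2,0]$ at which $d$ is smallest. Expanding the exponential
replaces \Eqs{modes} by
\be
 \psi_\lambda=e^{-|\Omega||s-s_*|}\frac{|s-s_*|^j}{\tau_\ell^j},\qquad
 \phi_\lambda=\int\!dy\,F\,e^{i\sigma\omega\xi-\tilde\omega d_0}
 \frac{[(|\Omega|-\tilde\omega)\tau_\ell]^j}{j!},
\ee
on $I_v$ and $I_v'$, respectively. The last factor has modulus
$(y\tau_\ell)^j/j!\le8^{-j}e^{8y\tau_\ell}$. For $\ell\ge1$ we have $d_0\ge0$
and $\xi+d_0\ge(r-1)\tau_\ell$. For large enough $r$, the estimate
(\ref{legbound}) then gives
\be
 |\phi_\lambda|\le c'\,m(2^{-\ell})\,8^{-j}e^{-c|\Omega|d_0}.
\ee
If $t\ge0$ or $\Omega=0$, the same bound holds for
$\tau_\ell|\dot\phi_\lambda|$ after removal of the phase
$e^{i\sigma\Omega\xi}$, and the Pauli bound applies. It also applies to
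$\psi_\lambda$ if $\Omega=0$.

On negative-time cells with $\Omega\ne0$ we use the $L^1$ norm instead. The
decaying exponentials in $\psi_\lambda$ and $\phi_\lambda$ have integrals at most
$c\min(\tau_\ell,1)\le c'/\sqrt{m(2^{-\ell})}$. For $\ell=0$ we have
$d_0\ge-\tau_0$, so $|\phi_\lambda|\le c\,8^{-j}$ for large $r$, and $L^1$ norms
suffice. Thus \Eq{label} holds with a new constant, independent of $\beta$.

Sections~\ref{principle} and \ref{final} now apply with $2^L\ge t+\beta/2$. There
is no residue and there are at most $r+1$ roots. The hierarchy gives
${\cal Z}\rho(t)$ within ${\cal Z}\{\exp[(r+1)2^{-E}]-1\}$. Choosing
$E=O(\ln(2/\eps))$ and dividing by the computed trace proves \Eq{corr}.

\section{Lower bounds: Derivation}\label{appD}

Shift the time interval to $[-t_1,t_1]$, with $t_1=t/2$. We choose $2^n$
drivings for the past and $2^n$ for the future, and form the matrix of the final
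values of $2\rho_{\uparrow\downarrow}$. A linear scheme approximates each entry
within $2\eps$ by a matrix of rank at most $4D$.

{\it The drivings.} Use short $\pi$ pulses, an even number in each half. Let $x$
and $y$ be the difference and the sum of the ket and bra eigenvalues of $W$. A
coherence has $|x|=1$ and $y=0$, and a population has $x=0$ and $|y|=1$. Each
pulse reverses the sign. The weight of such a path is \cite{Fey63}
\be\label{FVspin}
 \exp\Big\{-\iint_{s>s'}\!ds\,ds'\,x(s)\big[{\rm Re}\,C(s-s')\,x(s')
 +i\,{\rm Im}\,C(s-s')\,y(s')\big]\Big\}.
\ee
Rapid switching approximates weakly any continuous function with values in
$[-1,1]$. Since $C$ is continuous, we may use such functions in \Eq{FVspin} and
allow a total error $3\eps$ per entry. Denote the contribution of one half to
the real part of the exponent by $-Q[x]$. Then
$0\le Q[x]\le c\int|\omega|^\alpha|\hat x(\omega)|^2d\omega$.

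{\it The profiles.} Choose $h\le1$ and $n$ with $nh\le\frac12\ln t_1$. Let
$u_1,\dots,u_n$ be tent functions of height one on consecutive intervals of
length $h$ inside $[\frac12\ln t_1,\ln t_1]$. Set
$e_k(s)=s^{(\alpha-1)/2}u_k(\ln s)$ for $s>0$, and use $e_k(-s)$ in the past.
Then
\be
 G^0_{kl}\equiv\iint\frac{e_k(s)e_l(s')}{(s+s')^{1+\alpha}}\,ds\,ds'
 =\iint\frac{u_k(\xi)u_l(\xi')\,d\xi\,d\xi'}
 {[2\cosh\frac12(\xi-\xi')]^{1+\alpha}} .
\ee
The Fourier transform of the last kernel is
$|\Gamma(\frac{1+\alpha}2+iq)|^2/\Gamma(1+\alpha)\ge c\,e^{-\pi|q|}$. For
$|q|\le\pi/h$, the transform of a tent has modulus at least $ch$. Keeping only
this range of $q$ and using Parseval's identity gives $G^0\ge c\,h\,e^{-\pi^2/h}$
as a matrix.

Define $G$ like $G^0$, with $(s+s')^{-1-\alpha}$ replaced by
$-{\rm Re}\,C(s+s')$ if $\alpha=1$ and by $-{\rm Im}\,C(s+s')$ if $\alpha<1$. On
the supports, either kernel is a positive constant times
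$(s+s')^{-1-\alpha}[1+O(t_1^{-1/2})]$. The entries of $G^0$ are nonnegative and
its row sums are bounded, so the correction has norm $O(t_1^{-1/2})$. Thus $G$
is real and symmetric, and
\be\label{gap}
 G\ge\gamma\equiv e^{-c_1/h}\qquad\text{whenever}\quad 1/h\le c_2\ln t_1 .
\ee

{\it The Ohmic case}, \Eq{low1}. Start in an eigenstate of $\sigma_x$. Take
$x=\sum_ka_ke_k(s)$ in the future and $x=\sum_kb_ke_k(-s)$ in the past, with
$a,b\in\{-1,1\}^n$. The matrix entries are $\exp(-Q_a+a^{\sf T}Gb-Q_b)$.

Put $u=\sum_ka_ku_k$. The integral $\int|\omega||\hat x|^2d\omega$ is
proportional to
\be
 \iint\frac{|x(s)-x(s')|^2}{(s-s')^2}\,ds\,ds'
 =\iint\frac{|u(\xi)-u(\xi')|^2}{4\sinh^2\frac12(\xi-\xi')}\,d\xi\,d\xi'
 +2\int u^2d\xi\le34\,n .
\ee
Here we used $|u(\xi)-u(\xi')|\le2\min(1,|\xi-\xi'|/h)$ and the length $nh$ of
the support. Hence $Q_a,Q_b\le c_3n$.

The matrix $\exp(a^{\sf T}Gb)$ is the entrywise product of
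$\exp(\gamma\,a^{\sf T}b)$ and $\exp[a^{\sf T}(G-\gamma)b]$. The first is a
tensor power, with lowest eigenvalue $(2\sinh\gamma)^n\ge(2\gamma)^n$. The second
is positive semidefinite, with diagonal entries at least one. By the Schur
product theorem, the lowest eigenvalue of the full matrix is at least
$(2\gamma)^ne^{-2c_3n}$. The error matrix has norm at most $3\eps\,2^n$.
Therefore $4D\ge2^n$ whenever $3\eps<\exp[-n(c_1/h+2c_3)]$. Take
\be
 h=\sqrt{\ln t_1/\ln(1/\eps)},\qquad
 n=\big\lfloor c_4\sqrt{\ln t_1\,\ln(1/\eps)}\big\rfloor ,
\ee
with $c_4$ small. All conditions on $h$ and $n$ then hold in the stated range of
$\eps$, and \Eq{low1} follows.

{\it The sub-Ohmic case}, \Eq{low2}. Start with the spin up, and apply a $\pi/2$
pulse at time zero. For $a,b\in\{0,1\}^n$ take
\be
 x(s)=\frac{\delta}{n}\sum_ka_ke_k(s),\qquad
 y(s)=\frac{\pi n}{\delta}\sum_k(G^{-1}b)_k\,e_k(-s).
\ee
The matrix entries are $e^{-Q_a}(-1)^{a^{\sf T}b}$. H\"older's inequality gives
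$Q[e_k]\le c\|e_k\|_2^{2-\alpha}\|e_k'\|_2^\alpha\le c\,h^{1-\alpha}$. Since
$\sqrt Q$ is a seminorm, $Q_a\le c\,\delta^2$, which is below $1/10$ for a small
constant $\delta$.

By \Eq{gap}, $|y|\le\pi n^{3/2}\delta^{-1}e^{c_1/h}t_1^{-(1-\alpha)/4}$. Choose
$1/h=c_5\ln t_1$ with $c_5$ small, and $n=\lfloor\frac12c_5\ln^2t_1\rfloor$.
Then $|y|\le1$ for large $t_1$.

For $\eps\le1/10$ the scheme thus approximates the Hadamard matrix
$(-1)^{a^{\sf T}b}$ within $1/2$ in each entry. All singular values of that
matrix equal $2^{n/2}$. Its squared Frobenius distance from any matrix of rank
at most $4D$ is therefore at least $(2^n-4D)2^n$. Comparison with $4^n/4$ gives
$4D\ge\frac34\,2^n$, which proves \Eq{low2}.

\end{document}
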